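\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\leqN}{\leq_{\mathrm{mds}}}
\newcommand{\leqD}{\leq_{\PD}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nash}{Nash}
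\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\DivEss}{DivEss}
\newcommand{\TDivEss}{\TT\text{-}\!\DivEss}

\begin{document}

\title{The Nash order for arbitrary torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Nash order on all invariant valuations of a normal variety with a torus action of complexity one, in characteristic zero. This removes the non-rationality hypothesis from a theorem of Bourqui, Langlois and Mourtada. Each inclusion of maximal divisorial sets which their order misses is accounted for by a single branched cover of genus zero, labelled by lattice points. The same covers, restricted to the cyclic ones with invariant labels, describe the valuations that are essential for equivariant divisorial resolutions. For valuations trivial on the invariant functions, we show that non-equivariant divisorial resolutions give the same answer.
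\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{Na} attached an essential divisorial valuation to each maximal irreducible family of arcs through the singular locus of a variety, and asked whether all essential valuations arise in this way. They do for toric varieties \cite{IK} and for surfaces \cite{FP}, but not in general from dimension three on \cite{IK,dF,JK}. The generalized Nash problem is a finer question. A divisorial valuation $\nu$ on $X$ defines a closed irreducible set of arcs $\cC_X(\nu)$, and one asks for a description of the \emph{Nash order}
\[
\nu\leqN\nu'\iff \cC_X(\nu')\subset\cC_X(\nu).
\]
The Nash valuations are its minimal elements among the valuations centered in the singular locus. For invariant valuations, the order was found by Ishii on toric varieties \cite{I1,I2} and by Docampo on determinantal varieties \cite{Do}. The case of a smooth surface is studied in \cite{FPP}.

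Bourqui, Langlois and Mourtada \cite{BLM} considered normal varieties with an action of a torus $\TT$ of complexity one. When the quotient curve has positive genus, they identified the Nash order on invariant valuations with a ``hypercombinatorial'' order, and proved that the Nash map is bijective. Both statements fail in genus zero. For that case they ask, in \cite[\S 8]{BLM}, for a combinatorial description of the Nash order, and for one of the equivariantly essential valuations. We answer the first question, and the second for divisorial resolutions.

\subsection{Results on the generalized Nash problem}
The Nash order is local \cite[\S 2.4]{BLM}, and a normal $\TT$-variety is covered by invariant affine open sets \cite{Su}. So let $X=X(\PD)$ be affine, given by a proper polyhedral divisor $\PD$ on a smooth projective curve $Y$, and let $N$ be the lattice of one-parameter subgroups of $\TT$. The set $\cV$ of invariant valuations centered on $X$ consists of the triples $[y,a,b]$, where $y\in Y$ and $(a,b)\in N\times\ZZ_{\geq0}$ lies in the Cayley cone $C_y$ of $\PD$. The triples with a given $y$ form a \emph{page}. Those with $b=0$ do not depend on $y$ and form the \emph{spine}. The hypercombinatorial order is defined by $\nu\leqD\nu'$ if $\nu$ and $\nu'$ lie in a common page $y$ and $\nu'-\nu\in C_y$.

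\begin{definition}\label{def:splitting}
A \emph{splitting} of $\nu=[y,a,b]\in\cV$ consists of a finite morphism $\Phi\colon\PP^1\to Y$, a point $q$ with $\Phi(q)=y$, and \emph{labels} $a_p\in N$ for $p\in\PP^1$, almost all zero and with sum $a$, such that the \emph{parts}
\[
\nu_q=[y,\,a_q,\,e_q+b],\qquad \nu_p=[\Phi(p),\,a_p,\,e_p]\quad(p\neq q)
\]
all belong to $\cV$. Here $e_p$ is the ramification index of $\Phi$ at $p$. (If $b=0$, then $y$ and $q$ may be chosen freely.) The splitting is \emph{cyclic} if, in suitable coordinates, $\Phi(v)=v^d$ with $d\geq1$ and $q=\infty$, and if moreover $a_p$ depends only on $\Phi(p)$.
\end{definition}

\begin{theorem}\label{thm:order}
Let $X=X(\PD)$ be any normal affine variety with a torus action of complexity one over an algebraically closed field of characteristic zero, and let $\nu,\nu'\in\cV$. Then $\nu\leqN\nu'$ if and only if $\nu\leqD\nu'$, or $\nu\leqD\nu'_p$ for some part $\nu'_p$ of some splitting of $\nu'$.
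\end{theorem}

In positive genus there are no splittings, and this is \cite[Theorem 1.1]{BLM}. In genus zero, the degree of $\Phi$ and the labels are explicitly bounded, and the existence of $\Phi$ is a condition on permutations. The criterion is therefore finite, and independent of the position of the points on $Y$ (Proposition \ref{prop:finite}). The condition on permutations cannot be replaced by the Riemann--Hurwitz inequality (\S\ref{ex:hurwitz}). In the new case we prove a stronger statement, in which $\nu'$ need not be invariant (Theorem \ref{thm:general}).

\subsection{Results on essential valuations}
Call a valuation \emph{singular} if its center lies in $X^{\sing}$. By Theorem \ref{thm:order}, a singular $\nu\in\cV$ is a Nash valuation exactly when it is $\leqD$-minimal among singular valuations and none of its splittings has a singular part. Equivariant resolutions detect only the cyclic splittings.

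\begin{theorem}\label{thm:ess}
Let $X$ be as in Theorem \ref{thm:order} and let $\nu\in\cV$ be singular.
\begin{enumerate}
\item The valuation $\nu$ is essential for equivariant divisorial resolutions if and only if it is $\leqD$-minimal among singular valuations and none of its cyclic splittings has a singular part.
\item If $\nu$ lies on the spine, this condition is also equivalent to $\nu$ being essential for all divisorial resolutions.
\end{enumerate}
\end{theorem}

Thus every failure of the classical Nash problem in complexity one is caused by a non-cyclic splitting. We also obtain the exact range in which the description of \cite{BLM} holds unchanged.

\begin{corollary}\label{cor:range}
Assume that $\PD$ has locus $Y$, a curve of genus $g$. Let $m_y$ be the least $b>0$ for which $C_y$ contains a lattice point $(a,b)$. The orders $\leqN$ and $\leqD$ agree on $\cV$ if and only if
\[
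2g-2+\sum_{y\in Y}\Bigl(1-\frac1{m_y}\Bigr)\geq0 .
\]
In that case the Nash map of $X$ is bijective.
\end{corollary}

We have not been able to decide whether Theorem \ref{thm:ess}(2) holds off the spine. So we solve the equivariant generalized Nash problem in complexity one, but we do not determine the essential valuations in all cases.

\subsection{Strategy of proof}
As in \cite{LR,BLM}, Reguera's curve selection lemma reduces the study of the Nash order to that of wedges. A wedge on $X$ induces a rational map from a formal surface to $Y$, and in genus zero this map may have a base point. Resolving it gives a tree of covers of $Y$. We merge the tree into one cover by the classical operations of joining and cutting cycles of permutations (see for instance \cite{EKS}). Conversely, we build a wedge from a splitting by Hensel's lemma.

Wedges obtained by distributing Puiseux roots among coordinates appear in \cite{JK}. Adjacencies on surfaces were related to branched covers of surface germs, and thereby shown to be topological, in \cite{FdB}. For Theorem \ref{thm:ess}(1) we adapt the subdivision of a two-dimensional cone used for toric varieties in \cite{BG,IK}. For part (2) we degenerate a ruling of the exceptional divisor to an invariant ruling, in the spirit of the ruled residue theorem \cite{Oh}.

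\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the background. Section \ref{sec:split} treats the combinatorics of splittings. The Nash order is determined in Section \ref{sec:order}, and essential valuations are studied in Section \ref{sec:ess}. Section \ref{sec:ex} contains examples.

\subsection{General notation}
The ground field $k$ is algebraically closed of characteristic zero, and $K$ denotes an algebraically closed extension of $k$. We write $X^{\sm}$ for the smooth locus of $X$. A \emph{cover} is a finite morphism $\PP^1\to Y$, over $k$ or over $K$.

\section{Valuations, arcs and torus actions}\label{sec:prelim}

\subsection{Nash valuations and essential valuations}
We use the conventions of \cite[\S 2]{BLM}. Divisorial valuations are the non-negative integral multiples of the valuations $\ord_E$; the latter are called \emph{primitive}. An arc $\Spec K[[t]]\to X$ is \emph{fat} if it is dominant, and it then defines a valuation of $k(X)$. The set $\cC_X(\nu)$ is the closure of the set of fat arcs with valuation $\nu$. Its generic point $\eta_\nu$ is fat with valuation $\nu$ \cite{I2}.

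Resolutions are required to be isomorphisms over $X^{\sm}$. A resolution is \emph{divisorial} if its exceptional locus has pure codimension one. A primitive valuation is essential for a class of resolutions if, on each of them, its center is the generic point of a component of the exceptional locus. Taking all resolutions, the divisorial ones, or the equivariant divisorial ones, we get
\[
\Nash(X)\subset\Ess(X)\subset\DivEss(X)\subset\TDivEss(X)\subset\cV.
\]
Moreover $\Nash(X)$ is the set of $\leqN$-minimal singular elements of $\cV$ \cite[\S\S 2.1, 2.4]{BLM}.

A \emph{wedge} is a morphism $\Spec K[[s,t]]\to X$. Its \emph{special arc} is obtained by setting $s=0$, and is a specialization of its \emph{generic arc}, which is defined over $K((s))$. We need the following consequence of the curve selection lemma.

\begin{theorem}[{\cite{Re}, \cite[\S 2.6]{BLM}}]\label{thm:csl}
If $\nu\leqN\nu'$, there are points $\eta_{\nu'}=\alpha_0,\alpha_1,\dots,\alpha_r=\eta_\nu$ of the arc space such that $\alpha_{i-1}$ and $\alpha_i$ are the special and the generic arc of a wedge, for each $i$.
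\end{theorem}

All the $\alpha_i$ are fat, being generizations of a fat arc.

\subsection{Invariant valuations}
We refer to \cite{AH,Ti} and \cite[\S 3]{BLM}. Let $M$ be the dual of $N$. Let $\sigma$ be the tail of $\PD=\sum\PD_y\cdot[y]$, and let $\Supp\PD$ be the finite set where $\PD_y\neq\sigma$. The cone $C_y$ is generated by $\sigma\times\{0\}$ and $\PD_y\times\{1\}$. The algebra $k[X]$ is an $M$-graded subalgebra of $k(Y)[M]$. Let
\[
G=\{f\chi^m : f\in k(Y)^\times,\ m\in M\}
\]
be the group of semi-invariant rational functions. An invariant valuation is determined by its restriction to $G$, given by
\[
[y,a,b](f\chi^m)=\langle m,a\rangle+b\ord_y(f).
\]
We call $b$ the \emph{height}, written $\hgt$. For $b\geq0$, the triple $[y,a,b]$ is in $\cV$ if and only if it is non-negative on $G\cap k[X]$.

\begin{theorem}[{\cite[\S\S 4.5, 5.1, 5.3, 5.4]{BLM}}]\label{thm:blm}
The relation $\nu\leqD\nu'$ always implies $\nu\leqN\nu'$. If $Y$ has positive genus, or if some $\PD_y$ is empty, then the two orders agree on $\cV$ and $\Nash(X)=\TDivEss(X)$.
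\end{theorem}

In these two cases there are no splittings, so the results of the introduction hold. \emph{From now on, $Y=\PP^1$ and no $\PD_y$ is empty.} Properness of $\PD$ then means that $\deg\PD=\sum_y\PD_y$ is contained in $\sigma\setminus\{0\}$.

We add elements of $\cV$ as functions on $G$. Infinite sums are allowed if almost all terms vanish at each element of $G$. Suppose that $[y,a,b]=\sum_i[y_i,a_i,b_i]$. Then $a=\sum a_i$. Evaluating on functions with one zero and one pole, we find an integer $d\geq0$ such that
\begin{equation}\label{eq:heights}
\sum_{y_i=y}b_i=d+b,\qquad \sum_{y_i=c}b_i=d\quad(c\neq y).
\end{equation}

We write $\mu\leq_X\nu$ if $\mu\leq\nu$ on $G\cap k[X]$. An element of $\cV$ is singular if and only if it is positive on the semi-invariants in the ideal of $X^{\sing}$. Hence, if $\mu$ is singular and $\mu\leq_X\nu$, then $\nu$ is singular.

\subsection{Types}
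Consider a $k$-algebra morphism from $k(Y)[M]$ to a field with a $\ZZ$-valued valuation trivial on $k$. The induced function on $G$ has the form $[y,a,b]$ with $b\geq0$, and we call it the \emph{type} of the valuation. In particular fat arcs on $X$, and arbitrary divisorial valuations centered on $X$, have types in $\cV$.

\begin{lemma}\label{lem:type}
A fat arc $\alpha$ of type $\nu$ lies in $\cC_X(\nu)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be defined over $K$ and let $g$ be the generic point of $\TT_K$. The elements $\chi^m(g)$ are linearly independent over $K$. So the order of $\sum f_m\chi^m$ along $g\cdot\alpha$ is $\min\nu(f_m\chi^m)$. Thus $g\cdot\alpha$ is a fat arc with valuation $\nu$, and it specializes to $\alpha$.
\end{proof}

\section{Splittings}\label{sec:split}

For $\nu,\nu'\in\cV$, write $\nu\preceq\nu'$ if $\nu\leqD\nu'$ or $\nu\leqD\nu'_p$ for a part $\nu'_p$ of a splitting of $\nu'$. Since principal divisors on $\PP^1$ have degree zero, every splitting of a valuation $\nu$ satisfies
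\begin{equation}\label{eq:sum}
\nu=\sum_{p\in\PP^1}\nu_p .
\end{equation}

\subsection{Merging covers}
Let $I\subset Y$ be finite and let $(\lambda_y)_{y\in I}$ be partitions of $d$, with lengths $\ell(\lambda_y)$. By Riemann's existence theorem, they are the lists of ramification indices over $I$ of some cover if and only if the following holds.
\begin{enumerate}
\item[(H)] There are permutations $g_y\in\mathfrak S_d$ of cycle types $\lambda_y$, together with exactly $2d-2-\sum_{y\in I}(d-\ell(\lambda_y))$ transpositions, which generate a transitive group and have product $1$.
\end{enumerate}
Ramification outside $I$ is unrestricted. Its monodromy is written as a shortest product of transpositions. The order of the factors in (H) is irrelevant, since two neighbours can be exchanged by conjugating one of them. Condition (H) involves neither the position of the points nor the algebraically closed field of characteristic zero.

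\begin{lemma}\label{lem:merge}
Let $\Phi_1,\dots,\Phi_r$ be covers, $r\geq1$, and let $q_i$ be a point of the source of $\Phi_i$. Assume that all $q_i$ have the same image $y\in I$. Let $\lambda$ be a partition of $\sum e_{q_i}$. Then there is a cover whose ramification indices over each point of $I$ are those of all the $\Phi_i$ together, except that $e_{q_1},\dots,e_{q_r}$ are replaced by $\lambda$.
\end{lemma}

\begin{proof}
Let the permutations given by (H) act on the disjoint union of the $r$ sets. Multiply $g_y$ by $r-1$ transpositions which join the cycles of the $q_i$ into one cycle. Then multiply by $\ell(\lambda)-1$ transpositions which cut this cycle according to $\lambda$. Insert the same transpositions in reverse order after the new $g_y$. The product is still $1$, and the group is now transitive. Each join raises the total ramification by $2$ and each cut preserves it. So the total is $\sum(2d_i-2)+2(r-1)=2\sum d_i-2$, where $d_i=\deg\Phi_i$.
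\end{proof}

\begin{proposition}\label{prop:trans}
The relation $\preceq$ is transitive.
\end{proposition}

\begin{proof}
Let $\nu\preceq\nu''\preceq\nu'$. Then $\nu''\leqD\mu$, where $\mu$ is $\nu'$ or a part of a splitting of $\nu'$. If $\nu\leqD\nu''$, we are done. Otherwise $\nu$ is $\leqD$ a part of a splitting of $\nu''$, with cover $\Psi$ and distinguished point $q$. We may assume that $\mu$ lies in the page $\Psi(q)$, by moving $q$ if $\nu''$ is on the spine. Adding $\mu-\nu''$ to the part at $q$ gives a splitting of $\mu$ with a part $\geq_\PD\nu$. This settles the case $\mu=\nu'$.

Suppose that $\mu=\nu'_p$ is a part of a splitting of $\nu'$ with cover $\Phi$. Choose $I$ containing $\Supp\PD$ and the images of all points considered so far and of all points with a non-zero label. Apply Lemma \ref{lem:merge} to $(\Phi,p)$ and $(\Psi,q)$, replacing the two points by one point of index $e_p+e_q$. Give this point the label of $q$, keep the other labels over $I$, and use the label $0$ elsewhere. If $p$ was the distinguished point of $\Phi$, the new point takes over this role. We get a splitting of $\nu'$ in which the part $\mu$ has been replaced by the parts of its splitting.
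\end{proof}

\subsection{Finiteness}
Fix $m\in M$ positive on $\sigma\setminus\{0\}$. Put $\delta_y=\min\langle m,\PD_y\rangle$ and $\delta=\sum_y\delta_y$. Then $\delta>0$, because $\deg\PD\subset\sigma\setminus\{0\}$. For $\nu=[y,a,b]\in\cV$ put $|\nu|=\langle m,a\rangle-b\delta_y\geq0$.

\begin{proposition}\label{prop:finite}
A splitting of $\nu'$ of degree $d$ satisfies $|\nu'|=d\delta+\sum_p|\nu'_p|$. In particular $d\leq|\nu'|/\delta$, and no part equals $\nu'$.

Let $I$ be a finite set containing $\Supp\PD$ and pages of $\nu$ and $\nu'$. Then $\nu\preceq\nu'$ is decided by checking \textup{(H)} for finitely many families of labelled partitions indexed by $I$.
\end{proposition}

\begin{proof}
The formula follows from $\sum_{\Phi(p)=c}e_p=d$ for all $c\in Y$. We may take $q$ over $I$. A label at a point not over $I$ lies in $\sigma$, and can be transferred to $q$. If $\nu$ was $\leqD$ the part at such a point, then $\nu$ is on the spine and is $\leqD$ the new part at $q$. So only labels over $I$ are needed. Finally, a page contains only finitely many $\mu$ for which $\hgt\mu$ and $|\mu|$ are bounded.
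\end{proof}

\section{The Nash order}\label{sec:order}

\subsection{From splittings to wedges}

\begin{lemma}\label{lem:hensel}
Let $\Phi=P/Q$, where $P,Q\in K[v]$ are coprime, $Q$ is monic of degree $d$, and $\deg P=d-e$ with $1\leq e\leq d$. Let $\Sigma\subset K$ be a finite set containing no root of $Q$, and let $n\geq1$. Then $P$, $Q$ and the $p\in\Sigma$ have lifts $P_\varepsilon,Q_\varepsilon\in K[[\varepsilon]][v]$ and $p_\varepsilon\in K[[\varepsilon]]$, with the same degrees and with $Q_\varepsilon$ monic, such that
\[
(v-p_\varepsilon)^{e_p}\quad\text{divides}\quad(1+\varepsilon v)^{e+n}P_\varepsilon-\Phi(p)\,Q_\varepsilon\qquad(p\in\Sigma).
\]
\end{lemma}

\begin{proof}
We must solve the equations saying that $(1+\varepsilon v)^{e+n}P_\varepsilon/Q_\varepsilon-\Phi(p)$ has vanishing derivatives of orders $0,\dots,e_p-1$ at $p_\varepsilon$. They hold for $\varepsilon=0$. By Hensel's lemma it suffices to show that their differential in the unknowns is surjective there.

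Moving $p$ affects only the equation of order $e_p-1$ at $p$, with the non-zero coefficient $\Phi^{(e_p)}(p)$. There remain $\sum_{p\in\Sigma}(e_p-1)$ equations. This number is at most $2d-2-(e-1)$ by the Riemann--Hurwitz formula, since $\Phi$ has index $e$ at $\infty$. A variation $(\dot P,\dot Q)$, with $\deg\dot P\leq d-e$ and $\deg\dot Q<d$, changes $\Phi$ by $(\dot PQ-P\dot Q)/Q^2$. The map $(\dot P,\dot Q)\mapsto\dot PQ-P\dot Q$ is injective by coprimality. By dimension, its image is the space of all polynomials of degree at most $2d-e$. Hermite interpolation finishes the proof.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\alpha$ be a fat arc of type $\nu=[y,a,b]$, and let $\nu_{p_0}$ be a part of a splitting of $\nu$. Then $\alpha\in\cC_X(\nu_{p_0})$.
\end{proposition}

\begin{proof}
The arc is given by $\phi_0\in Y(K[[t]])$ and $\tau_0\in\TT(K((t)))$, where $\tau_0$ has order $a$. Put $y_*=\phi_0(0)\in Y(K)$. If $b>0$ then $y_*=y$. If $b=0$ then $y_*\notin Y(k)$.

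We may assume that $\phi_0$ depends on $t$. Indeed, otherwise $b=0$, and in a local coordinate $(\phi_0+st,\tau_0)$ is a wedge whose generic arc is fat of type $\nu$; we replace $\alpha$ by this arc. Let $n$ be the ramification index of $\phi_0$, so that $n=b$ if $b>0$.

Let $I\subset Y(k)$ be a finite set containing $\Supp\PD$, $y$, $\Phi(p_0)$ and the images of the points with a non-zero label. If $b=0$, move $q$ to a $K$-point over $y_*$, which has label $0$. Choose a coordinate $z$ on $Y_K$ which vanishes at $y_*$ and is finite on $I$, and identify points of $Y_K$ with their coordinates. Choose a coordinate $v$ on the source with $q=\infty$. Then $\Phi=P/Q$ is as in Lemma \ref{lem:hensel}, with $e=e_q$. Apply the lemma to $\Sigma=\Phi^{-1}(I)\setminus\{q\}$, set $\varepsilon=s^n$, and define
\[
\widetilde P=s^{(e+n)(d-e)}P_\varepsilon(t/s^{e+n}),\qquad
\widetilde Q=s^{(e+n)d}Q_\varepsilon(t/s^{e+n}),
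\]
\[
t_p=s^{e+n}p_\varepsilon\quad(p\in\Sigma),\qquad t_q=-s^e .
\]
Then $\widetilde P,\widetilde Q\in K[[s,t]]$ reduce modulo $s$ to $\kappa t^{d-e}$ and $t^d$, with $\kappa\in K^\times$. The series $t_p$, for $p\in\Sigma\cup\{q\}$, are distinct, and none is a root of $\widetilde Q$. Put
\[
\phi=(t-t_q)^{e+n}\,\widetilde P/\widetilde Q,\qquad
\tau=\prod_{p\in\Sigma\cup\{q\}}(t-t_p)^{a_p}.
\]
These define a morphism $k(Y)[M]\to\Frac K[[s,t]]$.

Let $c\in I\setminus\{y_*\}$. The series $(t-t_q)^{e+n}\widetilde P-c\widetilde Q$ is obtained from $(1+\varepsilon v)^{e+n}P_\varepsilon-cQ_\varepsilon$ by substituting $v=t/s^{e+n}$ and multiplying by $s^{(e+n)d}$. So it is divisible by $\prod_{\Phi(p)=c}(t-t_p)^{e_p}$. Both have order $d$ in $t$ modulo $s$, so the quotient is a unit. In the same way, if $y_*\in I$ then $\widetilde P$ is a unit times the product of the $(t-t_p)^{e_p}$ for $p\in\Sigma$ over $y_*$.

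Consequently the prime $(t-t_p)$ has type $\nu_p$ for every $p\in\Phi^{-1}(I)$. Every other prime of height one has type $[c,0,h]$ with $c\notin I$ and $h\geq0$. All these types belong to $\cV$. Since $K[[s,t]]$ is normal, $(\phi,\tau)$ maps $k[X]$ into $K[[s,t]]$, and so it is a wedge.

Its special arc is $(\kappa t^n,t^a)$. Substitute for $t$ a uniformizer $\psi(t)$ with $\kappa\psi^n=\phi_0$, and multiply $\tau$ by a suitable element of $\TT(K[[t]])$. The special arc becomes $\alpha$. Finally translate $t$ by an element of $sK[[s]]$ so that the prime of type $\nu_{p_0}$ becomes $(t)$. This does not change the special arc. The generic arc is now fat of type $\nu_{p_0}$, and Lemma \ref{lem:type} applies.
\end{proof}

\subsection{From wedges to splittings}
Fix a finite set $I\subset Y(k)$ with at least three elements. Let $\phi=(F:F')$ be a rational map from $\Spec K[[s,t]]$ to $Y_K$, with $F,F'$ coprime. For $c\in I$, let $F_c$ be the linear combination of $F$ and $F'$ defining the fibre over $c$. We say that $\phi$ is \emph{prepared} if each $F_c$ is a product of a unit, a power of $s$, and factors $t-\xi$ with $\xi\in sK[[s]]$. These $\xi$ are the \emph{roots} of $\phi$. As the $F_c$ are pairwise coprime, a root $\xi$ occurs for a single point $y_\xi\in I$, with some multiplicity $b_\xi$.

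Let $\phi_0\in Y(K[[t]])$ be the restriction of $\phi$ to $s=0$, and put $y_*=\phi_0(0)$. A set $B$ of roots is \emph{realized} by a pointed cover $(\Phi,q)$ if there is a bijection $B\to\Phi^{-1}(I)\setminus\{q\}$, $\xi\mapsto p$, with $y_\xi=\Phi(p)$ and $b_\xi=e_p$.

\begin{lemma}\label{lem:bubble}
The set of roots of a prepared map is a disjoint union $J\sqcup B$, where $y_\xi=y_*$ for all $\xi\in J$, and where $B$ is empty or is realized by a pointed cover $(\Phi,q)$ with $\Phi(q)=y_*$.

If $y_*\in I$ and $\phi_0$ is non-constant with ramification index $n$, then
\begin{equation}\label{eq:J}
\sum_{\xi\in J}b_\xi=n+e_q,
\end{equation}
with the convention $e_q=0$ if $B$ is empty.
\end{lemma}

\begin{proof}
We first note that \eqref{eq:J} follows from the first assertion. The multiplicities of the roots over $c$ add up to $\ord_tF_c(0,t)$. This number is larger by $n$ for $c=y_*$ than for $c\neq y_*$. The contribution of $B$ is smaller by $e_q$ for $c=y_*$ than for $c\neq y_*$.

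We prove the first assertion by induction on the length of $K[[s,t]]/(F,F')$. If it is zero, then $\phi$ is a morphism, all roots lie over $y_*$, and we take $B=\varnothing$.

Otherwise blow up the closed point. Let $E\simeq\PP^1_K$ be the exceptional curve, let $\Phi_0\colon E\to Y_K$ be the map induced by $\phi$, and let $q_0$ be the point where $E$ meets the strict transform $L$ of $s=0$. No curve $t=\xi$ passes through $q_0$. So near $q_0$ the fibres over $I$ are supported on $E\cup L$. They have no common components and there are at least three of them, so one of them misses $q_0$. Hence $\phi$ is defined at $q_0$, and $\Phi_0(q_0)=y_*$.

At a point $p\neq q_0$ of $E$, use the coordinates $s$ and $t/s-p$. There $\phi$ is again prepared. Its roots correspond to the roots $\xi$ with $\xi'(0)=p$, and the role of $y_*$ is played by $\Phi_0(p)$. The length has dropped, by Noether's formula for intersection multiplicities. By induction we obtain $J_p\sqcup B_p$, and a pointed cover $(\Phi_p,q_p)$ whenever $B_p\neq\varnothing$. Below, Lemma \ref{lem:merge} is applied with $I$ enlarged by $y_*$ and by the finitely many relevant points $\Phi_0(p)$.

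If $\Phi_0$ is constant, its value is $y_*$. Take $J=\bigcup J_p$ and $B=\bigcup B_p$. If $B$ is non-empty, it is realized by merging all the points $q_p$ into one point.

If $\Phi_0$ is not constant, take $J=\varnothing$. Start from $(\Phi_0,q_0)$ and treat in turn the points $p\neq q_0$ which carry roots. By \eqref{eq:J}, these include all $p\neq q_0$ over $I$. Apply Lemma \ref{lem:merge} to the current cover pointed at $p$, together with $(\Phi_p,q_p)$ if $B_p\neq\varnothing$. If $\Phi_0(p)\in I$, use $\lambda=(b_\xi)_{\xi\in J_p}$, which has the right sum by \eqref{eq:J}. Otherwise use any $\lambda$. The final cover, pointed at the point corresponding to $q_0$, realizes the set of all roots.
\end{proof}

\begin{proposition}\label{prop:nec}
Consider a wedge whose special arc is fat of type $\nu'$, and let $\nu$ be the type of its generic arc. Then $\nu\preceq\nu'$.
\end{proposition}

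\begin{proof}
Write $\nu'=[y',a',b']$. The wedge is given by a rational map $\phi$ to $Y$ and a point $\tau\in\TT(\Frac K[[s,t]])$. Every prime of height one has a type in $\cV$. The prime $(s)$ has type $0$, because the special arc is fat, and $(t)$ has type $\nu$.

Let $S$ consist of $(t)$ and the primes in the divisor of $\tau$. Choose $I$ containing $\Supp\PD$, $y'$ and pages of the types of the primes in $S$. Replacing $s$ by a power of $s$ changes neither $\nu$ nor $\nu'$. So, by Weierstrass preparation and the Newton--Puiseux theorem, we may assume that $\phi$ is prepared and that the primes in $S$ have the form $(t-\xi)$.

Let $\Xi$ be the set of these $\xi$ together with the roots of $\phi$, and let $\nu_\xi=[y_\xi,a_\xi,b_\xi]$ be the type of $(t-\xi)$. If $\xi$ is not a root, then $\nu_\xi$ is on the spine. Restricting $\tau$ to $s=0$ gives $a'=\sum_{\xi\in\Xi}a_\xi$.

Take $J$ and $B$ from Lemma \ref{lem:bubble}, and put $\mu=\sum_{\xi\in\Xi\setminus B}\nu_\xi$. If $b'>0$, then $y_*=y'$, all terms of $\mu$ lie in the page $y'$, and $\hgt\mu=b'+e_q$ by \eqref{eq:J}. If $b'=0$, then $y_*\notin I$, so $J=\varnothing$ and all terms of $\mu$ are on the spine. In both cases, either $\nu\leqD\mu$ or $\nu=\nu_\xi$ with $\xi\in B$.

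If $B=\varnothing$, then $\mu=\nu'$ and we are done. Otherwise, by (H), we may realize $B$ by a pointed cover $(\Phi,q)$ defined over $k$. Here $\Phi(q)=y'$ and $e_q$ is unchanged if $b'>0$, while $\Phi(q)\notin I$ if $b'=0$. Give the point corresponding to $\xi\in B$ the label $a_\xi$, give $q$ the label $\sum_{\xi\notin B}a_\xi$, and give all other points the label $0$. This is a splitting of $\nu'$. Its part at $q$ is $\mu$ if $b'>0$, and is $\mu+[\Phi(q),0,e_q]$ if $b'=0$. Hence $\nu\preceq\nu'$.
\end{proof}

\subsection{Description of the Nash order}
The following statement contains Theorem \ref{thm:order}.

\begin{theorem}\label{thm:general}
Let $\nu\in\cV$. Let $\omega$ be any divisorial valuation centered on $X$, and let $\nu'$ be its type. Then $\nu\leqN\omega$ if and only if $\nu\preceq\nu'$.
\end{theorem}

\begin{proof}
If $\nu\leqN\omega$, apply Proposition \ref{prop:nec} to each wedge in Theorem \ref{thm:csl}, and then use Proposition \ref{prop:trans}. Conversely, let $\nu\leqD\mu$, where $\mu$ is $\nu'$ or a part of a splitting of $\nu'$. Then $\eta_\omega\in\cC_X(\mu)$ by Lemma \ref{lem:type} or Proposition \ref{prop:suff}, and $\cC_X(\mu)\subset\cC_X(\nu)$ by Theorem \ref{thm:blm}.
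\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Let $V$ be the linear span of $\sigma$ and choose $v_y\in\PD_y$. Since $\deg\PD\subset\sigma$, we have $v_y+\sigma\subset\PD_y\subset v_y+V$. So $b\PD_y$ meets $N$ if and only if $bv_y\in N+V$. The heights occurring in the page $y$ are therefore exactly the multiples of $m_y$.

The cover of a splitting thus satisfies $m_{\Phi(p)}\mid e_p$ for all $p$. Conversely, a cover with this property can be labelled so as to give a splitting of some $\nu'$ on the spine. The parts of this splitting are $\leqN\nu'$, but they are not $\leqD\nu'$, because their heights are positive. So the two orders differ exactly when such a cover exists.

If it exists, the Riemann--Hurwitz formula gives $\sum(1-1/m_y)<2$. Conversely, under this inequality either at most two $m_y$ exceed $1$, or those that do form a Platonic triple. The quotient map of a suitable finite subgroup of $\mathrm{PGL}_2(k)$ is then such a cover. Finally, when there are no splittings, Theorem \ref{thm:order} and Theorem \ref{thm:ess}(1), proved below, give $\Nash(X)=\TDivEss(X)$.
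\end{proof}

\section{Equivariant resolutions and essential valuations}\label{sec:ess}

An \emph{elementary decomposition} of $\nu\in\cV$ is either an expression of $\nu$ as the sum of two non-zero elements of one page, or the expression \eqref{eq:sum} given by a cyclic splitting. Its \emph{degree} is $0$ in the first case and $\deg\Phi$ in the second. Theorem \ref{thm:ess}(1) says that a singular $\nu$ lies outside $\TDivEss(X)$ exactly when it has an elementary decomposition with a singular term. This is clear if $\nu$ is not primitive.

A cyclic splitting of degree $d$ of $\nu=[y,a,b]$ reads
\begin{equation}\label{eq:cyclic}
\nu=\nu_++\nu_-+d\sum_{c\neq y,y_-}\rho_c .
\end{equation}
Here $\nu_+$ has height $d+b$ in the page $y$, $\nu_-$ has height $d$ in a page $y_-\neq y$, and $\rho_c$ has height $1$ in the page $c$. We will use the following remark. Suppose that the $\rho_c$ and one of $\nu_\pm$ are given, and define the other by \eqref{eq:cyclic}. Then it automatically has the required page and height. So we get a cyclic splitting as soon as this last term is $\geq_X0$.

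\subsection{Valuations centered at smooth points}
Let $U\to X$ be an equivariant birational morphism with $U$ smooth, and let $\mu\in\cV$ have a center $\zeta$ on $U$. Let $\cR\subset\cV$ be the set of valuations of the invariant prime divisors of $U$ through $\zeta$. Since $\mathcal O_{U,\zeta}$ is factorial,
\[
\mu=\sum_{\rho\in\cR}n_\rho\,\rho,
\]
where $n_\rho\geq1$ is the value of $\mu$ on a local equation of the divisor. If the quotient map $U\dashrightarrow Y$ is defined at $\zeta$, then $\cR$ is finite and contained in one page. The next lemma deals with the other case.

\begin{lemma}\label{lem:extract}
Assume that $U\dashrightarrow Y$ is not defined at $\zeta$, and let $\nu\in\cV$ satisfy $\mu\leq_X\nu$. Then $\nu$ has an elementary decomposition $\nu=\pi+\sum_{\rho\in\cR}l_\rho\,\rho$, whose terms are $\pi$ and elements of $\cR$, with $0\leq l_\rho\leq n_\rho$.
\end{lemma}

\begin{proof}
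An invariant affine neighbourhood of $\zeta$ is smooth and has complete locus. It is therefore a toric variety on which $\TT$ acts as a subtorus, and the quotient map is a character; see \cite[\S 5]{LS} or \cite[\S 4.1]{BLM}. All fibres of the quotient map pass through $\zeta$. Hence there are two points $y_1,y_2$ such that, for every other $c$, exactly one $\rho_c\in\cR$ has positive height in the page $c$, and this height is $1$.

Let $H_c$ be the sum of the $n_\rho\hgt\rho$ over the page $c$. By \eqref{eq:heights} there is $H\geq1$ with $H_c\geq H$ for all $c$, and with equality for all $c$ but at most one. In particular $n_{\rho_c}\geq H$.

Write $\nu=[y,a,b]$, choosing $y=y_1$ if $b=0$. If $y\notin\{y_1,y_2\}$, use $\nu=(\nu-\rho_y)+\rho_y$. Otherwise we may assume $y=y_1$. Choose $i$ with $H_{y_i}=H$, and choose $\rho\in\cR$ of height $h>0$ in the page $y_i$, so that $h\leq H$. If $i=1$ and $h\leq b$, use $\nu=(\nu-\rho)+\rho$. In the remaining cases put $d=h-b$ if $i=1$, and $d=h$ if $i=2$. Then $\pi=\nu-\rho-d\sum\rho_c$ is $\geq_X0$, and we get a cyclic splitting. In the two-term cases the first term is non-zero, since it is $\geq_X\rho_c$ for general $c$.
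\end{proof}

\begin{proposition}\label{prop:onlyif}
A primitive singular $\nu\in\cV\setminus\TDivEss(X)$ has an elementary decomposition with a singular term.
\end{proposition}

\begin{proof}
On some equivariant divisorial resolution $U$, the center $\zeta$ of $\nu$ lies on an exceptional divisor whose valuation $\rho_0$ differs from $\nu$. This $\rho_0$ is singular. If the quotient map is defined at $\zeta$, use $\nu=\rho_0+(\nu-\rho_0)$. Otherwise apply Lemma \ref{lem:extract} with $\mu=\nu$. Either $\rho_0$ is a term, or $\rho_0\leq_X\pi$ and $\pi$ is singular.
\end{proof}

\subsection{Construction of resolutions}
A resolution must not modify $X^{\sm}$. We therefore call an element of $\cV$ \emph{admissible} if it is singular or is the valuation of a prime divisor of $X$.

\begin{lemma}\label{lem:adm}
If $\nu$ has an elementary decomposition with a singular term, then it has one with a singular term and with all terms admissible.
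\end{lemma}

\begin{proof}
Write $\nu=[y,a,b]$, and take a decomposition of least degree $d$ having a singular term $\mu_0$. Suppose that a term $\mu$ is not admissible. It has a center on $U=X^{\sm}$, and $\mu_0\leq_X\nu-\mu$. If the quotient map is not defined at this center, Lemma \ref{lem:extract} gives the required decomposition, because $\pi\geq_X\nu-\mu$ is singular.

Otherwise $\mu$ is a sum of at least two valuations of prime divisors of $X$, possibly repeated, all in one page. Let $\rho$ be one of least height. If $\rho$ lies in the page $y$ and $\hgt\rho\leq b$, then $\nu=\rho+(\nu-\rho)$ is as required. This covers the cases $d=0$ and $\hgt\rho=0$.

In the remaining case $0<\hgt\rho<\hgt\mu$, so $\mu$ is $\nu_+$ or $\nu_-$ in \eqref{eq:cyclic}. Put $d'=\hgt\rho-b$ or $d'=\hgt\rho$ accordingly. Then $1\leq d'<d$, and $\nu-\rho-d'\sum\rho_c\geq_X\mu_0$. This gives a cyclic splitting of degree $d'$ with a singular part, contrary to the choice of $d$.
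\end{proof}

\begin{lemma}\label{lem:chart}
Let $f\colon U\to X$ be equivariant and birational, with $U$ smooth and all its invariant prime divisors admissible. Suppose that $\nu\in\cV$ has a center of codimension two on $U$, lying on a divisor contained in $f^{-1}(X^{\sing})$. Then $\nu\notin\TDivEss(X)$.
\end{lemma}

\begin{proof}
No divisor is contracted over $X^{\sm}$. By purity of the exceptional locus over a smooth variety, $f^{-1}(X^{\sm})\to X^{\sm}$ is an open immersion. Remove from $U$ the components of $f^{-1}(X^{\sing})$ of codimension at least two; none of them contains the center of $\nu$. Gluing $U$ and $X^{\sm}$ along $f^{-1}(X^{\sm})$ gives a smooth $\TT$-variety $U'$ over $X$. It is separated because the graph of $f$ is closed.

Take an equivariant completion of $U'$ \cite{Su}, and the closure of the graph of $U'\to X$ in its product with $X$. This closure is proper over $X$, contains $U'$ as an open set, and is isomorphic to $X$ over $X^{\sm}$. Blow up the reduced preimage of $X^{\sing}$, and then resolve equivariantly \cite[\S 3.9]{Ko}. Neither step changes $U'$. The result is an equivariant divisorial resolution on which the center of $\nu$ has codimension two.
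\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ess}\textup{(1)}]
One implication is Proposition \ref{prop:onlyif}. For the other, let $\nu=[y,a,b]$ be primitive, with a decomposition as in Lemma \ref{lem:adm}. We identify $k(X)$ with the function field of a torus with cocharacter lattice $N\times\ZZ$, and define two vectors $u,u'$ with sum $(a,b)$.

In degree $0$, take a coordinate $z$ on $Y$ vanishing at $y$. Use the characters $z$ and $\chi^m$, and let $u,u'$ be the two terms. They are linearly independent because $\nu$ is primitive.

In the case \eqref{eq:cyclic}, write $\rho_c=[c,v_c,1]$ and let $a_\pm$ be the labels of $\nu_\pm$. Take $z$ with divisor $y-y_-$, and use the characters
\[
z\qquad\text{and}\qquad\chi^m\prod_{c\neq y,y_-}\bigl(1-z/z(c)\bigr)^{-\langle m,v_c\rangle}.
\]
Then $\rho_c$ is the valuation of the divisor $z=z(c)$ of the torus. Moreover $\nu_+$, $\nu_-$ and $\nu$ are the toric valuations of
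\[
u=(a_+,\,d+b),\qquad u'=\Bigl(a_-+d\sum v_c,\,-d\Bigr),\qquad u+u'.
\]
If $u$ and $u'$ were dependent, then $d\nu_++(d+b)(\nu_-+d\sum\rho_c)$ would vanish on $G$. This is impossible for a sum of non-zero elements of $\cV$.

In both cases let $\gamma$ be the cone spanned by $u$ and $u'$, and let $X'$ be its toric variety. In degree $0$, remove from $X'$ the fibres of $z$ over $\Supp\PD\setminus\{y\}$. The $\TT$-invariant prime divisors of $X'$ are the two toric divisors and the closures of the remaining fibres of $z$ in the torus. In degree $0$ the latter have valuations $[c,0,1]$ with $\PD_c=\sigma$, so they are divisors of $X$. Thus all these divisors are admissible. In particular their valuations lie in $\cV$, and by normality we get an equivariant birational morphism $X'\to X$.

Subdivide $\gamma$ into smooth cones along its Hilbert basis. The vector $u+u'$ is primitive and is not in the Hilbert basis. So it lies in the relative interior of a two-dimensional smooth cone $\gamma'$ of the subdivision. Let $U\to X'$ be the corresponding chart. The center of $\nu$ on $U$ has codimension two.

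The valuations of the new rays have the same center on $X'$ as $\nu$, so they are singular. If $\gamma'\neq\gamma$, one of them is a ray of $\gamma'$. If $\gamma'=\gamma$, the divisors corresponding to all terms of the decomposition pass through the center of $\nu$, and one of them is singular. In both cases Lemma \ref{lem:chart} applies.
\end{proof}

\subsection{Non-equivariant resolutions}

\begin{proof}[Proof of Theorem \ref{thm:ess}\textup{(2)}]
Let $\nu=[\bullet,a,0]$ be a primitive singular valuation on the spine, and assume that $\nu\notin\DivEss(X)$. By part (1), it suffices to find an elementary decomposition of $\nu$ with a singular term.

\emph{Step 1: a ruling.} On some divisorial resolution, the center of $\nu$ has codimension at least two and lies on an exceptional divisor. Blowing up the successive centers of $\nu$ makes it a divisor after finitely many steps \cite[Lemma 2.45]{KM}. Let $R\supset k[X]$ be the local ring of the last center that is blown up. It is regular of dimension $r\geq2$, and $\nu$ is its order valuation. Some non-zero non-unit $h\in R$ divides every element of the ideal of $X^{\sing}$.

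Choose regular parameters $x_1,\dots,x_r$ of $R$. The residue field of $\nu$ is $L=F(u)$, where $u$ is the class of $x_r/x_1$ and $F$ is generated by the residue field of $R$ and the other ratios $x_i/x_1$. For $g\in k(X)^\times$, let $\theta(g)\in L^\times$ be the class of $g/x_1^{\nu(g)}$. The map $\theta$ is multiplicative. For $g\in R$, $\theta(g)$ is a polynomial in $u$ of degree at most $\nu(g)$. For a general choice of parameters, $\theta(h)$ has positive degree; let $u_1\in\overline F$ be one of its roots.

For $\Delta\subset\overline F$ and $g\in G$, let $\mu_\Delta(g)$ be the number of zeros minus the number of poles of $\theta(g)$ in $\Delta$. Then $\mu_\Delta$ and $\nu-\mu_\Delta$ are homomorphisms $G\to\ZZ$, both non-negative on $G\cap k[X]$. On the semi-invariants in the ideal of $X^{\sing}$, the first is positive if $u_1\in\Delta$, and the second is positive if $u_1\notin\Delta$.

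\emph{Step 2: a disc.} We also have $L=\Frac k(Y)[M_0]$ with $M_0=M\cap a^\perp$, and $\theta(f\chi^m)=f\chi^m$ for $m\in M_0$. Choose an injective homomorphism $\iota\colon M_0\to\mathbb R$ and define a valuation $w$ on $L$ by
\[
w\Bigl(\sum f_m\chi^m\Bigr)=\min\{\iota(m):f_m\neq0\}.
\]
Its value group is $\iota(M_0)$ and its residue field is $k(Y)$. Extend $w$ to $\overline F(u)$.

The rational rank of $w$ and the transcendence degree of its residue field add up to the transcendence degree of $L/k$. On $\overline F$ this sum is smaller, by Abhyankar's inequality. So the value group or the residue field grows from $\overline F$ to $\overline F(u)$. Every rational function is a constant times a product of linear factors and their inverses, so this growth is already seen on some $u-u_0$ with $u_0\in\overline F$. It follows that, with $\varrho=w(u-u_0)$,
\[
w\Bigl(\sum c_i(u-u_0)^i\Bigr)=\min_i\bigl(w(c_i)+i\varrho\bigr)\qquad(c_i\in\overline F).
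\]
Put $\Delta=\{\xi\in\overline F:w(\xi-u_0)\geq\varrho\}$ and $\Gamma=w(\overline F^\times)$. The group $\Gamma$ is divisible.

\emph{Step 3: the case $\varrho\notin\Gamma$.} We have $w(\theta(g))\equiv\mu_\Delta(g)\varrho$ modulo $\Gamma$. Hence $\mu_\Delta$ vanishes on $k(Y)^\times$. It does not vanish on all $\chi^m$ with $m\in M_0$, because a non-zero multiple of $\varrho$ lies in $\iota(M_0)$. Since $\nu$ does vanish on these, $\mu_\Delta$ and $\nu-\mu_\Delta$ are non-zero elements of the spine. By Step 1, one of them is singular.

\emph{Step 4: the case $\varrho\in\Gamma$.} Choose $\beta\in\overline F$ with $w(\beta)=\varrho$, and let $v$ be the residue of $(u-u_0)/\beta$. The residue field of $\overline F(u)$ is algebraic over $k(Y)$. So the residue field of $\overline F$ is $k$, and that of $\overline F(u)$ is $k(v)$. The inclusion $k(Y)\subset k(v)$ defines a cover $\Phi$.

For $p\in k$, let $\Delta_p$ be the set of $\xi\in\Delta$ for which $(\xi-u_0)/\beta$ has residue $p$. Put $\nu_p=\mu_{\Delta_p}$ and $\nu_\infty=\nu-\mu_\Delta$. For $f\in k(Y)^\times$, reducing the factorization of $\theta(f)$ into linear factors gives $\nu_p(f)=\ord_p(f\circ\Phi)$ for all $p\in\PP^1$. Hence the $\nu_p$ are the parts of a splitting of $\nu$. By Step 1, one of them is singular.

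It remains to see that this splitting is cyclic. The extension $\overline F(u)/F(u)$ is Galois. So the residue extension $k(v)/k(Y)$ is Galois, and the decomposition group of $w$ surjects onto its Galois group. The decomposition group fixes $u$, so it acts on $v$ by affine substitutions. A finite group of affine substitutions is cyclic and has a finite fixed point. Thus $\Phi$ has the required form. Finally, the decomposition group permutes the discs $\Delta_p$ accordingly and fixes each $\theta(g)$. So $\nu_p$ depends only on $\Phi(p)$.
\end{proof}

\section{Some examples}\label{sec:ex}

\subsection{The examples of Bourqui, Langlois and Mourtada}
We use the polyhedral divisors computed in \cite[\S 8]{BLM}, and omit the parts with label $0$ outside the support.

For the surface $x_0^3+x_1^4+x_2^5=0$, the coefficients at $0,1,\infty$ are the half-lines starting at $5/3$, $-5/4$ and $-2/5$. The valuation $[\bullet,1,0]$ has a splitting of degree one with singular parts $[0,2,1]$, $[1,-1,1]$ and $[\infty,0,1]$. This splitting is cyclic. So $[\bullet,1,0]$ is not essential, although it is $\leqD$-minimal.

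For the threefold $x_0x_1=x_2^2+x_3^5$ of Johnson and Koll\'ar \cite{JK}, the essential valuation which is not Nash is $[1,(0,2),1]$. The double cover branched over $1$ and $\infty$ splits it into
\[
[1,(-1,1),3],\qquad[\infty,(-1,0),2],\qquad[0,(1,0),1],\qquad[0,(1,1),1].
\]
The first part is the Nash valuation. The splitting is not cyclic, because the two labels over $0$ differ.

\subsection{The Riemann--Hurwitz inequality is not sufficient}\label{ex:hurwitz}
The remaining examples are trinomial hypersurfaces. Their quotient map is given by the ratios of the three monomials, and each monomial corresponds to a page. For $\mu\in\cV$, the least of the values of $\mu$ on the three monomials is attained at least twice. The excess over this least value is the height of $\mu$ in the corresponding page.

Consider
\[
X=\{u_1x_1^2x_2^2+u_2y_1^2y_2^2+z_1^3z_2=0\}\subset\mathbb A^6\times\mathbb G_m^2 ,
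\]
where $u_1,u_2$ are the invertible coordinates. Let $\nu$ be the order along $z_1=0$. Let $\nu'$ be the valuation on the spine with value $1$ on the six other coordinates. Then $\nu'$ is the sum of the six coordinate divisors and of four times each other fibre. The heights of the six divisors form the partitions $(2,2)$, $(2,2)$, $(3,1)$, which satisfy the Riemann--Hurwitz formula in degree $4$. Nevertheless $\nu\not\leqN\nu'$.

Indeed, suppose that a splitting of $\nu'$ has a part $\nu+\mu_0\geq_\PD\nu$. Let $\mu$ be $\mu_0$ or any other part. Then $\mu(z_1)=0$, so $\mu(z_1^3z_2)\leq1$, while the values on the other two monomials are even. The least value is therefore $0$, and $\mu$ is positive on the variables of at most one monomial. So the cover has degree $4$, and its three partitions are obtained from those above by merging entries. The Riemann--Hurwitz formula excludes any merging and any further branching. But a product of two double transpositions in $\mathfrak S_4$ is never a $3$-cycle, so (H) fails.

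If $y_1^2y_2^2$ is replaced by $y_1^3y_2$, the partitions $(2,2)$, $(3,1)$, $(3,1)$ are realized in the alternating group, and $\nu\leqN\nu'$ holds.

\subsection{Essential valuations which are not Nash}
For $d\geq2$ let
\[
X_d=\{x_1x_2=y^d+uz^{2d}\}\subset\mathbb A^4\times\mathbb G_m ,
\]
with $u$ invertible. The singular locus is $x_1=x_2=y=z=0$. The variety is factorial, since $y^d+uz^{2d}$ is irreducible. So all its resolutions are divisorial, and $\Ess(X_d)=\DivEss(X_d)$. We record valuations by their values on $(x_1,x_2,y,z)$. Let $\nu=(d,d,2,1)$, on the spine.

Let $\mu$ be a singular term of an elementary decomposition of $\nu$. Then $\mu(z)=1$. If $\mu(y)=2$, then $\mu$ has the same four values as $\nu$, and all other terms have values $0$. This is impossible in degree $0$. It is also impossible for a splitting, since no part would lie over the three special points. Hence $\mu=(j,d-j,1,1)$ with $0<j<d$.

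This $\mu$ has height $d$, so the decomposition is a splitting. The other parts over the special points must be $(0,0,1,0)$, of height $d$, and parts in the page of $x_1x_2$ with sum $(d-j,j,0,0)$. In a cyclic splitting there would be $d$ equal parts in that page, which is impossible. By Theorem \ref{thm:ess}(2), $\nu$ is essential.

On the other hand, take the cover $v\mapsto v^d$ branched over the pages of $y$ and $z$. Placing $d-j$ parts $(1,0,0,0)$ and $j$ parts $(0,1,0,0)$ in the page of $x_1x_2$ gives a splitting with the singular part $\mu$. So $\nu$ is not a Nash valuation, and the Nash map of $X_d$ is not surjective for any $d\geq2$. For $d=2$ this recovers the monodromy obstruction observed by Johnson and Koll\'ar \cite[\S 2]{JK}.

\end{document}
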